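# Quark–Photon Scattering at the LHC and $q\bar q\gamma\gamma$ Contact Interactions

Claude

*Autonomous unpublished manuscript*

**Abstract**

The dimension-8 $q\bar q\gamma\gamma$ contact interaction is normally sought in diphoton events. We show that at the LHC it produces about 19 times as many photon+jet events, through the scattering of a quark on a photon from the other proton. At leading order and with 138 fb$^{-1}$, this channel has an expected 95% CL reach of $\Lambda_+=2.3$–$2.4$ TeV and $\Lambda_-=2.4$–$2.5$ TeV. The CMS diphoton search corresponds to expected limits of at most about 2.47 and 2.32 TeV, and the two channels together reach $\Lambda_+\simeq2.5$–$2.6$ TeV. If the operator is generated by a narrow excited quark of mass 4.2–6 TeV, published CMS data already give $\Lambda_+>(6$–$8.6)\,B^{1/4}$ TeV, where $B$ is the branching fraction into $q\gamma$ or $qg$. No gluon coupling is required.

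---

New particles too heavy to be produced can still reveal themselves through contact interactions whose effects grow with energy. For two quarks and two photons, the first such operator that interferes with the Standard Model (SM) has dimension 8. Rizzo [1] proposed looking for it in high-mass diphoton events and projected an LHC reach of 2.8–5.3 TeV for its scale $\Lambda$ with 100 fb$^{-1}$. His later update [2] quotes 2.8–2.9 TeV. Causality has since been shown to fix the sign of the operator [3]. Liu, Lyu and Wu [4] used diphoton masses below 2 TeV to project single-operator scales of 3–5 TeV at the High-Luminosity LHC, which is at most 2.7 TeV in the normalization used here. The strongest existing constraint that we know of is implicit in the CMS search for virtual graviton exchange in diphotons [5].

In this paper we study the crossed reaction $q\gamma\to q\gamma$. It has been considered with a tagged intact proton, for graviton exchange in Ref. [6] and for this operator by Gu and Shu [7], who restricted the photon–jet mass to below 1.5 TeV. We drop the tag, use the full photon density of the proton, and go to masses above 4 TeV, where the QCD background runs out. The required events have already been recorded [8,9]. All numbers below are leading-order (LO) evaluations of the displayed formulas, and no simulation is used.

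We adopt the parity-conserving, flavor-independent interaction of Ref. [1],

$$
{\cal L}=\frac{2ie^2}{\Lambda^4}Q_q^2\,F^{\mu\sigma}F_\sigma^{\ \nu}\,\bar q\gamma_\mu\partial_\nu q ,\tag{1}
$$

and write $\kappa=\pm1/\Lambda_\pm^4$, where $\kappa>0$ means constructive interference in diphoton production. With partonic invariants $s,t,u$ and $z=\cos\theta^*$, the cross section of Ref. [1] becomes

$$
\frac{d\hat\sigma}{dt}(q\bar q\to\gamma\gamma)=\frac{2\pi\alpha^2Q_q^4}{3s^2}\,\frac{t^2+u^2}{tu}\,(1+\kappa tu)^2,\qquad 0\le z\le1 .\tag{2}
$$

Crossing exchanges $s$ and $t$ in the squared amplitude, supplies a minus sign for the crossed fermion, and removes the color factor 1/3. With $v=-u/s=(1+z)/2$,

$$
\frac{d\hat\sigma}{dv}(q\gamma\to q\gamma)=\frac{2\pi\alpha^2Q_q^4}{s}\,\frac{1+v^2}{v}\,(1-\kappa s^2v)^2,\qquad 0\le v\le1 .\tag{3}
$$

Two features favor the crossed channel.

(*i*) Its partonic rate is much larger. The $\kappa^2$ terms of Eqs. (2) and (3) integrate to

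$$
\hat\sigma_X^{\gamma\gamma}=\tfrac1{30}\pi\alpha^2Q_q^4\kappa^2s^3,\qquad
\hat\sigma_X^{q\gamma}=\tfrac32\pi\alpha^2Q_q^4\kappa^2s^3=45\,\hat\sigma_X^{\gamma\gamma}.\tag{4}
$$

The factor 45 is the product of 3 from color, 2 from the identical photons and 15/2 from the kinematics.

(*ii*) The growth as $s^3$ selects large momentum fractions, where photons are about as abundant in the proton as antiquarks. Let $S$ be the squared collider energy, $\tau=s/S$, and $a_N=\int_0^1x^{N-1}f_a(x)\,dx$. A hadronic cross section is $\int d\tau\,L_{ab}(\tau)\hat\sigma$, and the luminosity of two distinct partons obeys $\int\tau^{N-1}L_{ab}\,d\tau=2a_Nb_N$. For each flavor, Eq. (4) then gives

$$
\frac{\sigma_X(pp\to\gamma+{\rm jet})}{\sigma_X(pp\to\gamma\gamma)}=45\,\gamma_4\left(\frac1{q_4}+\frac1{\bar q_4}\right).\tag{5}
$$

For the parton densities we use the Les Houches benchmark input [10] at $\mu_0^2=2$ GeV$^2$:

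$$
\begin{aligned}
xu_v&=5.1072\,x^{0.8}(1-x)^3, & xd_v&=3.06432\,x^{0.8}(1-x)^4, & xg&=1.7\,x^{-0.1}(1-x)^5,\\
x\bar d&=0.19399\,x^{-0.1}(1-x)^6, & \bar u&=(1-x)\bar d, & f_s&=f_{\bar s}=0.2(\bar u+\bar d).
\end{aligned}
$$

We evolve its moments to $\mu=3$ TeV with the standard five-flavor LO kernels and $\alpha_s(100\ {\rm GeV})=0.122$. This gives $\alpha_s(\mu)=0.081$ and $\xi(\mu)\equiv\int_{\mu_0^2}^{\mu^2}(\alpha_s/2\pi)\,d\ln\mu'^2=0.37$. Non-singlet moments are multiplied by $e^{\xi P_{qq}(N)}=0.275,\ 0.189,\ 0.144$ for $N=4,6,8$, and singlet moments by the corresponding $2\times2$ exponential.

The photon density is the sum of an elastic and a radiated part [11]. The elastic part [12] is $x\gamma^{\rm el}=(\alpha/2\pi)E(x)$, with

$$
E(x)=\int_{w_0}^\infty\frac{dw}{w}\,
\frac{2(1-x)\left(1-\frac{w_0}{w}\right)\frac{4m_p^2+\mu_p^2w}{4m_p^2+w}+x^2\mu_p^2}{(1+w/0.71\,{\rm GeV}^2)^4},\tag{6}
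$$

where $w_0=m_p^2x^2/(1-x)$ and $\mu_p^2=7.78$. At $x=0.1,0.2,\dots,0.8$ its values are 3.87, 1.78, 0.916, 0.458, 0.200, 0.070, 0.018 and 0.003. The trapezoidal rule gives $\gamma^{\rm el}_N=(40.8,\ 5.74,\ 1.39)\times10^{-6}$ for $N=4,6,8$. Adding the radiation from quarks,

$$
\gamma_N=\gamma_N^{\rm el}+\frac{\alpha}{2\pi}\,\frac{N^2+N+2}{N(N^2-1)}
\sum_qQ_q^2(q+\bar q)_N\Big|_{\mu_0}\int_{\mu_0^2}^{\mu^2}e^{\xi(\mu')P_{qq}(N)}\,d\ln\mu'^2 .\tag{7}
$$

The sum equals $(21.2,\ 5.41,\ 1.98)\times10^{-3}$ and the integral equals $(7.40,\ 6.14,\ 5.42)$. We fix $\alpha=1/137$ and omit inelastic emission below $\mu_0$, which is included in complete determinations [13]. Both choices lower the signal.

**Table 1.** Parton moments at $\mu=3$ TeV, with $k_a=\log_2(a_4/a_8)$.

| $a$ | $a_4$ | $a_6$ | $a_8$ | $k_a$ |
|---|---|---|---|---|
| $u$ | $1.197\times10^{-2}$ | $2.16\times10^{-3}$ | $6.11\times10^{-4}$ | 4.29 |
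| $\bar u$ | $2.55\times10^{-4}$ | $1.48\times10^{-5}$ | $1.84\times10^{-6}$ | 7.12 |
| $c=\bar c$ | $8.37\times10^{-5}$ | $4.52\times10^{-6}$ | $5.7\times10^{-7}$ | 7.19 |
| $g$ | $2.09\times10^{-3}$ | $1.43\times10^{-4}$ | $2.26\times10^{-5}$ | 6.53 |
| $\gamma$ | $1.076\times10^{-4}$ | $1.38\times10^{-5}$ | $3.22\times10^{-6}$ | 5.06 |

With Table 1, the ratio (5) is **19 for up quarks and 116 for charm quarks**. Up quarks supply all but a few percent of the flavor-independent signal, so we keep only them in that case.

To impose mass cuts we interpolate the moments by $a_N=a_4(4/N)^{k_a}$. This reproduces every $a_6$ in Table 1 to within 4%, and it can be inverted exactly. With $Y=\ln(1/\tau)$ and $k=k_a+k_b$,

$$
L_{ab}=2a_4b_4\frac{4^kY^{k-1}}{\Gamma(k)},\qquad
I_n^{ab}\equiv\int_\tau^1\tau'^{\,n-1}L_{ab}\,d\tau'
=2a_4b_4\frac{(4Y)^ke^{-nY}}{\Gamma(k+1)}\sum_{j\ge0}\frac{(nY)^j}{(k+1)\cdots(k+j)} .\tag{8}
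$$

The price of the crossed channel is its QCD background. The main source is $ug\to u\gamma$, whose cross section is Eq. (3) at $\kappa=0$ with $2\alpha^2Q_u^4$ replaced by $\alpha\alpha_sQ_u^2/3$. Annihilation, $u\bar u\to g\gamma$, adds about 25% and down quarks add under 10%. We multiply the $ug$ rate by 2, which covers these and leaves a factor of 1.5 for higher orders and misidentified jets. No K-factor is applied to the signal.

We use the CMS photon+jet selection [8] at $\sqrt S=13$ TeV, with ${\cal L}_{\rm int}=138$ fb$^{-1}$ and photon efficiency $\epsilon=0.8$. Its cut $|\Delta\eta|<1.5$ means $|z|<0.635$, and its other rapidity cuts have little effect at these masses. The angular integrals $A_j=\int(1+v^2)v^{j-1}dv$ are then $A_0=1.818$, $A_1=0.815$ and $A_2=0.429$. Above a given mass, the signal and background yields are

$$
N_s=\epsilon{\cal L}_{\rm int}\,2\pi\alpha^2Q_u^4\left[A_2\kappa^2S^3I_4^{u\gamma}-2A_1\kappa S\,I_2^{u\gamma}\right],\qquad
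N_b=2\epsilon{\cal L}_{\rm int}\,\frac{\pi\alpha\alpha_sQ_u^2}{3S}A_0I_0^{ug}.\tag{9}
$$

At 5 TeV, for example, $I_4^{u\gamma}=8.07\times10^{-7}$, $I_2^{u\gamma}=1.97\times10^{-5}$ and $I_0^{ug}=7.01\times10^{-3}$. Table 2 lists the yields. Its diphoton rows follow in the same way from Eq. (2), with $z<0.8$, the same efficiency and a background K-factor of 1.5.

**Table 2.** Events above the stated mass, with $\kappa$ in TeV$^{-4}$.

| Operator | Channel | Mass (TeV) | $N_s$ | $N_b$ |
|---|---|---|---|---|
| all flavors | $\gamma$+jet | 4 | $8380\kappa^2-51.0\kappa$ | 17.3 |
| all flavors | $\gamma$+jet | 5 | $4750\kappa^2-15.4\kappa$ | 1.79 |
| all flavors | $\gamma$+jet | 6 | $2150\kappa^2-4.0\kappa$ | 0.18 |
| all flavors | $\gamma$+jet | 7 | $756\kappa^2-0.86\kappa$ | 0.016 |
| all flavors | $\gamma\gamma$ | 2.5 | $930\kappa^2+72\kappa$ | 4.0 |
| charm only | $\gamma$+jet | 4 | $46\kappa^2-0.37\kappa$ | 17.3 |
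| charm only | $\gamma\gamma$ | 2.5 | $1.20\kappa^2+0.13\kappa$ | 4.0 |

We now derive the limits expected if the data follow the SM, using statistical errors only. Above 5 TeV the median photon+jet count is two. The exact Poisson $CL_s$ condition [14],

$$
e^{-N_s}\,\frac{1+(N_b+N_s)+(N_b+N_s)^2/2}{1+N_b+N_b^2/2}=0.05,
$$

excludes $N_s>4.9$, which gives $\Lambda_+>2.33$ TeV and $\Lambda_->2.39$ TeV. The same method applied to diphotons excludes $N_s>5.9$ and gives $\Lambda_+>2.12$ TeV.

To use the mass spectrum, we form four bins from the first four rows of Table 2. The asymptotic median limit [15] is where

$$
\Delta\chi^2=2\sum_{\rm bins}\left[N_s-N_b\ln(1+N_s/N_b)\right]\tag{10}
$$

reaches 3.84. At $\kappa=0.0284$ the bins contribute $0.22+1.15+1.42+1.05$, and at $\kappa=-0.0246$ they contribute $0.54+1.24+1.22+0.85$. The limits are therefore 2.44 and 2.53 TeV. Since Eq. (10) is somewhat optimistic at low counts, we quote the range between the two methods:

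$$
\boxed{\ \Lambda_+>2.33\text{–}2.44\ {\rm TeV},\qquad \Lambda_->2.39\text{–}2.53\ {\rm TeV}\quad(\gamma+\text{jet, expected}).\ }\tag{11}
$$

These values depend weakly on the inputs. A factor of 1.5 in the signal moves them by 5%, and doubling the background lowers the single-bin limits by less than 3%. An electroweak-invariant version of Eq. (1) adds $Z$ exchange, but that affects only emission at scales above $M_Z$, which supplies less than a fifth of $\gamma_4$.

The proper benchmark for Eq. (11) is the full CMS diphoton fit [5], which also uses a LO signal. Graviton exchange with cutoff $M_S$, in the convention of Ref. [16], gives Eq. (2) with $|\kappa|=1/(2\alpha Q_q^2M_S^4)$. CMS expects (observes) $M_S>8.7$ (9.3) TeV for the constructive sign. For the destructive sign its limits convert to 8.17 (7.95) TeV in this convention. Attributing the whole graviton signal to $u\bar u$ gives $\Lambda=0.284M_S$, or

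$$
\Lambda_+>2.47\ (2.64)\ {\rm TeV},\qquad \Lambda_->2.32\ (2.26)\ {\rm TeV}\quad(\gamma\gamma).\tag{12}
$$

This translation is generous to the diphoton channel. The graviton also couples fully to down quarks, for which $d_4=3.9\times10^{-3}$ and $\bar d_4=3.3\times10^{-4}$, and to gluons, with 3/2 times the $q\bar q$ partonic rate. The $u\bar u$ share of its squared term is thus only 40%, so Eq. (12) overstates the limits by up to about 10%.

The photon+jet channel alone therefore improves on the expected $\Lambda_-$ limit and roughly matches the $\Lambda_+$ limit. The two samples are independent, so their $\Delta\chi^2$ values add. The diphoton sensitivity comes mostly from interference, and we approximate it by $3.84(\Lambda_0/\Lambda_+)^8$, where $\Lambda_0$ is the expected diphoton limit. For $\Lambda_0=2.2$ (2.47) TeV the combined limit is **2.52 (2.63) TeV**. Diphotons alone would need 3 (1.7) times the luminosity to reach this.

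A better diphoton analysis could gain little. For $\kappa>0$, each cell of phase space has $N_s=N_b(2X+X^2)$ with $X=\kappa tu$. Inserting $\ln(1+X)\ge X-X^2/2$ into Eq. (10) gives

$$
\Delta\chi^2\le4\sum N_bX^2=4\,{\cal L}_{\rm int}\,\sigma_X(pp\to\gamma\gamma).\tag{13}
$$

Merging cells, losing events or adding background can only lower $\Delta\chi^2$. By Eq. (4), a perfect detector therefore has a LO median diphoton reach of at most 2.56 TeV with the present sample. For the 100 fb$^{-1}$ of Ref. [1], taken at 14 TeV, the ceiling is 2.6 TeV. At $\Lambda_+=5.3$ TeV the right side of Eq. (13) is about 0.01, so the largest projections of Ref. [1] cannot be attained.

The gain is larger when the operator involves only sea quarks. For charm alone, the photon+jet count above 4 TeV excludes $N_s>9.8$ and gives $\Lambda_+>1.21$ TeV. The diphoton count gives 0.82 TeV, so the bound on $\kappa$ improves by a factor of 4.6. For a purely left- or right-handed current, the signals in both channels are halved. Equation (5) is then unchanged, and Eq. (11) falls by about $2^{1/8}$.

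What if the particles that generate Eq. (1) lie within the mass range being used? The contact amplitude itself is consistent there. Its $J=1/2$ partial wave is $\alpha Q_u^2\kappa s^2/4$, which at the limits (11) stays below 1/2 up to about 11 TeV. (In the charm case the corresponding energy is 6 TeV, and 91% of the signal lies below it.) New states may nevertheless appear earlier, and the crossed channel can then produce them directly.

The helicity-averaged forward Compton amplitude is $T=2e^2Q_q^2(-1+\kappa s^2+\cdots)$. Assume that it is analytic, even in $s$, and grows more slowly than $s^2$. A twice-subtracted dispersion relation with ${\rm Im}\,T=s\sigma$ then gives the Baldin-type sum rule [17] behind the positivity bound [3]:

$$
4\pi^2\alpha Q_q^2\,\kappa=\int\frac{ds}{s^2}\,\sigma(q\gamma\to\text{new states}).\tag{14}
$$

Suppose that it is saturated by a narrow spin-1/2 excited quark of mass $M$, with photon and gluon widths $\Gamma_\gamma,\Gamma_g$ and branching fractions $B_\gamma,B_g$. Its photoproduction cross section is $8\pi^2(\Gamma_\gamma/M)\,\delta(s-M^2)$, so Eq. (14) fixes $\Gamma_\gamma=\alpha Q_q^2\kappa M^5/2$. Gluon fusion carries a relative color factor of 1/8. Using $\Gamma_gB_\gamma=\Gamma_\gamma B_g$, the resonant photon+jet rate is

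$$
\sigma=\frac{\pi^2\tau}{M^3}\left(8\Gamma_\gamma L_{u\gamma}+\Gamma_gL_{ug}\right)B_\gamma
=4\pi^2\alpha Q_u^2\,\kappa M^2\,\tau L_{u\gamma}\left(B_\gamma+\frac{B_g}{8r}\right),\tag{15}
$$

where $\tau=M^2/S$ and, from Eq. (8), $r\equiv L_{u\gamma}/L_{ug}=1.41\,(4Y)^{-1.47}$. This rate is linear in $\kappa$. For $M\le6$ TeV we have $8r<1$, so the last factor is at least $B\equiv B_\gamma+B_g$. Opening the gluon decay does not hide the state, because it also opens a production channel.

CMS [8] excludes the conventional excited quark [18] up to 5.4 TeV for coupling $f=0.5$ and up to 6.0 TeV for $f=1$. That benchmark is produced by gluon fusion and has $\Gamma_\gamma=\alpha Q_u^2f^2M/4$ and gluon branching fraction $B_g^0\simeq0.8$. Its rate is $\pi^2\alpha Q_u^2f^2B_g^0\,\tau L_{ug}/4M^2$. Both signals are narrow spin-1/2 peaks in the same final state, so we take their acceptances to be equal. Requiring Eq. (15) to lie below the excluded rate gives

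$$
\boxed{\ \Lambda_+>2M\left(\frac{r\,B}{f^2B_g^0}\right)^{1/4}.\ }\tag{16}
$$

**Table 3.** Limits when an excited quark generates Eq. (1). The last two rows use Eq. (15) with $B_g=0$, acceptance 0.635 and $N_s<4.9$.

| $M$ (TeV) | Input | $r$ | $\Lambda_+/B^{1/4}$ (TeV) |
|---|---|---|---|
| 4.2 | observed, $f=0.5$ | 0.056 | 6.1 |
| 5.4 | observed, $f=0.5$ | 0.081 | 8.6 |
| 6.0 | observed, $f=1$ | 0.098 | 7.1 |
| 7 | expected | – | 5.3 |
| 8 | expected | – | 3.6 |

Equation (16) exceeds $6B^{1/4}$ TeV throughout $4.2\le M\le6$ TeV. It uses our gluon density in place of that of CMS, and a factor of two in $r$ would change it by less than 20%. As a check on our normalization, the $f=1$ benchmark at 6 TeV yields five events with our luminosities, close to what a nearly background-free search can exclude.

For a heavier excited quark, the contact approximation underestimates the photon+jet signal. Put $y=s/M^2<1$ and $X=\kappa s^2v$. The two helicity amplitudes acquire the propagator factors $F_1=1/(1-y)\ge1+y$ and $F_2=1/(1+vy)\ge1-vy$. For $X\ge1$, convexity gives

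$$
(1-XF_1)^2+v^2(1-XF_2)^2\ \ge\ (1+v^2)(1-X)^2+2X(X-1)\,y\,(1-v^3).\tag{17}
$$

The first term on the right reproduces Eq. (3), and the second is non-negative. At the $\Lambda_+$ limit in Eq. (11), $X\ge1$ holds in all four bins. In diphoton production both propagators are spacelike, so the same particle always gives less than the contact signal.

Neither Eq. (16) nor Eq. (17) applies if the operator comes from a neutral spin-2 particle. That exchange reduces the new Compton amplitude by $1/(1+|t|/M^2)$, and Eq. (11) then requires $M$ to lie well above the momentum transfers involved.

Our results can be summarized as follows.

(*i*) The $q\bar q\gamma\gamma$ operator has a contact cross section 45 times larger in $q\gamma\to q\gamma$ than in $q\bar q\to\gamma\gamma$. At the LHC, about 95% of the contact events in these two channels are photon+jet events.

(*ii*) With the Run 2 sample, the photon+jet channel is expected to improve on the diphoton limit for $\Lambda_-$ by itself, and for $\Lambda_+$ in combination. The latter gain is modest, 6–15% in $\Lambda_+$, and it will shrink at the High-Luminosity LHC as the QCD background grows. For a charm operator, the bound on the coefficient improves by a factor of four to five. These are LO expected limits with benchmark parton densities. Observed contact limits require the measured high-mass counts.

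(*iii*) When a narrow excited quark of mass 4.2–6 TeV generates the operator, existing data give $\Lambda_+>(6$–$8.6)B^{1/4}$ TeV. For $B$ near one, this is two to three times the diphoton limit.

Photon+jet spectra have been searched mainly for peaks. A non-resonant fit to their tails would provide a test of quark–photon contact interactions that is as sensitive as the present diphoton data and whose signal does not depend on the antiquark densities.

**References**

[1] T. G. Rizzo, Phys. Rev. D 51, 1064 (1995), hep-ph/9407298.

[2] T. G. Rizzo, hep-ph/9609412.

[3] A. Adams et al., JHEP 10 (2006) 014; B. Bellazzini and F. Riva, arXiv:1806.09640; J. Gu, L.-T. Wang and C. Zhang, Phys. Rev. Lett. 129, 011805 (2022).

[4] Z. Liu, K.-F. Lyu and T. A. Wu, arXiv:2512.04336. For up quarks, their scale is converted to ours by the factor $(2e^2Q_u^2)^{1/4}=0.53$.

[5] CMS Collaboration, JHEP 08 (2024) 215, arXiv:2405.09320, Table 1.

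[6] İ. Şahin et al., arXiv:1304.5737.

[7] J. Gu and C. Shu, JHEP 05 (2024) 183, arXiv:2311.07663.

[8] CMS Collaboration, JHEP 12 (2023) 189, arXiv:2305.07998.

[9] ATLAS Collaboration, arXiv:1709.10440 and arXiv:2608.26935. Their limits are not used here.

[10] W. Giele et al., hep-ph/0204316.

[11] M. Glück, C. Pisano and E. Reya, Phys. Lett. B 540, 75 (2002).

[12] V. M. Budnev, I. F. Ginzburg, G. V. Meledin and V. G. Serbo, Phys. Rep. 15, 181 (1975).

[13] A. Manohar, P. Nason, G. P. Salam and G. Zanderighi, Phys. Rev. Lett. 117, 242002 (2016).

[14] A. L. Read, J. Phys. G 28, 2693 (2002).

[15] G. Cowan, K. Cranmer, E. Gross and O. Vitells, Eur. Phys. J. C 71, 1554 (2011).

[16] G. F. Giudice, R. Rattazzi and J. D. Wells, Nucl. Phys. B 544, 3 (1999).

[17] A. M. Baldin, Nucl. Phys. 18, 310 (1960).

[18] U. Baur, M. Spira and P. M. Zerwas, Phys. Rev. D 42, 815 (1990). Photoproduction of excited quarks has been studied for $\gamma p$ colliders in arXiv:0803.2372 and arXiv:1206.2913.
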